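\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Sub}{\mathrm{Sub}}

\newcounter{blk}[section]
\renewcommand{\theblk}{\arabic{section}.\arabic{blk}}
\newcommand{\block}{\par\bigskip\noindent\refstepcounter{blk}\theblk.\ }
\newcommand{\blockn}{\par\bigskip\noindent}
\newcommand{\Th}[1]{\textbf{Theorem : }{\itshape #1}\par\medskip}
\newcommand{\Prop}[1]{\textbf{Proposition : }{\itshape #1}\par\medskip}
\newcommand{\Lem}[1]{\textbf{Lemma : }{\itshape #1}\par\medskip}
\newcommand{\Def}[1]{\textbf{Definition : }{\itshape #1}\par\medskip}
\newcommand{\Dem}[1]{\noindent\textbf{Proof : }\par #1 $\square$\par\medskip}

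\begin{document}

\pagestyle{plain}
\title{A direct proof of Henry's theorem on toposes generated by cardinal finite objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
S.~Henry proved, constructively, that a topos has a generating set of cardinal finite objects exactly when it is separated, locally decidable and has a zero dimensional localic reflection. We give a short proof of this theorem in the same generality. Properness of the diagonal is used once, to insert between an element $x$ and a subobject $U$ containing it a subobject $V$ and an internal finite set $F$, with $x \in V \subset F \subset U$. In a decidable object, repeating the insertion lowers the cardinal of $F$ until some $V$ is caught between two equal finite sets. The proof needs no localic groups, no descent theory and no hyperconnected-localic factorization.
\end{abstract}

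\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{Keywords.} topos, separated topos, finite object}
\footnotetext{\emph{2020 Mathematics Subject Classification.} 18B25, 03G30.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\tableofcontents

\section{Introduction}

\blockn In classical mathematics, a compact group acting continuously on a set has finite orbits. Separated toposes, introduced by I.~Moerdijk and J.~Vermeulen in \cite{MV}, generalize both compact groups and Hausdorff spaces, so one expects them to have many finite objects. S.~Henry confirmed this first for boolean toposes in \cite[5.2]{HenryMeasure}, and then in general in \cite[3.1]{Henry}: over an arbitrary base, the toposes generated by cardinal finite objects are the separated, locally decidable toposes with zero dimensional localic reflection. The purpose of this paper is to prove that theorem, stated below as theorem \ref{MainTh}, directly from the definition of separation.

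\blockn The difficulty lies in producing finite objects, because constructively orbits need not exist. The proof in \cite{Henry}, which is the only one we know of, has three stages. A pointed hyperconnected separated topos is first represented by a compact localic group, using \cite[II.3.1]{MV}, and finite stable subsets are found in the decidable actions of that group. The point is then removed, by showing that local coherence of locales descends along open surjections. Finally, the hyperconnected case is interpreted inside the localic reflection of a general topos and translated back by means of the stack semantics and the collection axiom. Even the boolean case in \cite{HenryMeasure} goes through the representation theorem, descent and the localic reflection.

\blockn We replace these three stages by one lemma and a short induction, whose statements live in the given topos. Lemma \ref{insertion} says that in a separated topos, whenever $x$ belongs to a subobject $U$, one has
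\[ x \in V \subset F \subset U \]
for some subobject $V$ and some finite set $F$. Here $V$ is globally defined but possibly not finite, while $F$ is finite but only exists internally. Since $V$ is again a subobject, the lemma applies to it, and gives
\[ x \in V' \subset F' \subset V \subset F. \]
If equality is decidable, then either $F'$ has fewer elements than $F$, and we start again, or $F'=F$, and $V$ is both globally defined and finite.

\blockn Several ingredients have antecedents in Henry's work. The closest to lemma \ref{insertion} is a lemma in section 3 of \cite{HenryConv}, which gives an internal finite set between $V$ and $U$ when the locale of subobjects of $U$ is already known to be locally compact Hausdorff and $V$ is way below $U$. Our lemma makes no assumption on $U$. The idea of an induction on the cardinals of finite bounds appears in \cite[4.3]{Henry}, for actions of compact localic groups. The inductive step there is different: it rests on the fact that if a product of two compact locales is empty then one factor is empty. For the necessity of the three conditions, which is the easier direction, we follow \cite[3.1, 3.3, 3.4]{Henry}, except that a finitary presentation takes the place of the localic Tychonoff theorem. No result of \cite{Henry}, \cite{HenryMeasure}, \cite{HenryConv} or \cite{MV} is assumed.

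\blockn Section \ref{sec_prelim} fixes the framework and lists the general facts that we use. Section \ref{sec_statement} states the theorem and proves that its conditions are necessary. The lemma and the induction are in section \ref{sec_core}, and section \ref{sec_end} deduces that the conditions are sufficient.

\section{Preliminaries}
\label{sec_prelim}

\subsection{The logical framework}

\blockn As in \cite{Henry}, ``sets'' are the objects of a fixed elementary topos $\Scal$ with a natural number object, and ``topos'' means a topos bounded over $\Scal$. Geometric morphisms and products of toposes are taken over $\Scal$, and all families are indexed by sets. We use neither the law of excluded middle nor any form of choice. The subobjects of an object $X$ form a set $\Sub(X)$, and every formula used below to define a subset or to run an induction has bounded quantifiers. Our general references are \cite{MM} and \cite{Elephant}.

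\block\label{finite}A set is \emph{finite} if it can be written $\{y_1,\dots,y_n\}$ for some $n \geqslant 0$, repetitions being allowed. It is \emph{decidable} if any two elements are equal or different, and \emph{cardinal finite} if it is in bijection with some $\{1,\dots,n\}$. This last $n$ is unique, and we write $|F|$ for it when the set is $F$. A finite set is empty or inhabited, and cardinal finite is equivalent to finite and decidable (see \cite[D5.4]{Elephant}). We will use the following dichotomy:

\begin{center}
\emph{If $F' \subset F$ are finite subsets of a decidable set, then $F'=F$ or $|F'|<|F|$.}
\end{center}

Indeed, membership in $F'$ is a finite disjunction of equalities, so it can be tested on each element of $F$ in turn. Either all of them belong to $F'$ or one does not.

These adjectives apply to objects of a topos through its internal logic. There, the quantifier ``$\exists n, \exists y_1,\dots,y_n \in Y$'' ranges over the object of lists $\coprod_{n \in \mathbb{N}} Y^n$. Inverse image functors preserve cardinal finite objects.

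\subsection{Topos theoretic preliminaries}

\block\label{diaconescu}A family $(X_i)_{i \in I}$ \emph{generates} a topos $\Tcal$ if, for each object $X$, the maps from the $X_i$ to $X$ are jointly epimorphic. We call $\Tcal$ \emph{locally decidable} if some family of decidable objects generates it.

Let $\Ccal$ be the full subcategory on a generating family. Then $\Ccal$ carries a topology making it a site for $\Tcal$, and Diaconescu's theorem says that $f \mapsto f^*|_{\Ccal}$ is an equivalence between geometric morphisms $\Ecal \to \Tcal$ and flat continuous functors $\Ccal \to \Ecal$ (see \cite[VII.10]{MM} and \cite[B3.2, C2]{Elephant}).

\block\label{proper}Let $f : \Ecal \to \Fcal$ be a geometric morphism and $\Omega$ the subobject classifier of $\Ecal$. Then $f_*\Omega$ is a frame in $\Fcal$, namely the frame of the localic part of $f$. By adjunction, maps $Z \to f_*\Omega$ correspond to subobjects of $f^*Z$, and this is an order isomorphism, natural in $Z$.

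If $e : Z \times Y \to f_*\Omega$ corresponds to $R \subset f^*Z \times f^*Y$, then the map
\[ z \mapsto \bigvee_{y \in Y} e(z,y) \]
corresponds to the image of $R$ in $f^*Z$. Indeed, this map is the least $u$ such that $e(z,y) \leqslant u(z)$ for all $z$ and $y$, and the image is the least $S \subset f^*Z$ such that $R \subset S \times f^*Y$.

A frame is \emph{compact} if every family with join $\top$ has a finite list of members with join $\top$. The morphism $f$ is \emph{proper} if $f_*\Omega$ is compact in the internal logic of $\Fcal$. A topos $\Tcal$ is \emph{separated} if its diagonal $\Delta : \Tcal \to \Tcal \times \Tcal$ is proper.

\block\label{rectangles}We write $p$ and $q$ for the projections of a product $\Ecal \times \Fcal$ of toposes, and
\[ A \boxtimes B = p^*A \times q^*B. \]
If $\Ccal$ and $\Dcal$ are sites for $\Ecal$ and $\Fcal$, the product is constructed as a topos of sheaves on $\Ccal \times \Dcal$, in which $(c,d)$ represents $c \boxtimes d$ (see \cite[B3.2, B3.3]{Elephant} or \cite{Pitts}). So $\Ecal \times \Fcal$ is generated by objects of the form $A \boxtimes B$. As for topological spaces, it follows that rectangles form a basis:

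\medskip

\Lem{Every subobject of $A \boxtimes B$ is the union of the rectangles $A' \boxtimes B'$ that it contains, where $A' \subset A$ and $B' \subset B$.}

\Dem{The slice $(\Ecal \times \Fcal)_{/A \boxtimes B}$ is the product $\Ecal_{/A} \times \Fcal_{/B}$: a morphism into either consists of morphisms $f$ to $\Ecal$ and $g$ to $\Fcal$, with global sections of $f^*A$ and $g^*B$. This slice is therefore generated by maps $a \boxtimes b : A_0 \boxtimes B_0 \to A \boxtimes B$, and every subobject of $A \boxtimes B$ is a union of images of such maps. Since $\boxtimes$ preserves epimorphisms and monomorphisms, the image of $a \boxtimes b$ is $\mathrm{Im}(a) \boxtimes \mathrm{Im}(b)$.}

\block\label{finitary}A propositional geometric theory is classified by the topos of sheaves on the frame presented by its symbols and axioms. The following well known fact is only needed for the easier direction of the theorem.

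\medskip

\Lem{A frame presented by relations involving only finite meets and finite joins is compact.}

\Dem{The same generators and relations present a distributive lattice $D$, with top and bottom. The frame of ideals of $D$ is the free frame on this lattice (\cite[II.2.11]{Stone}), so it is the frame in question. If a family of ideals has join $D$, then $\top = d_1 \vee \dots \vee d_n$, with each $d_k$ in some ideal of the family. These $n$ ideals already have join $D$.}

\section{Statement of the main result}
\label{sec_statement}

\block\label{MainTh}\Th{\emph{(Henry, \cite[3.1]{Henry})} A topos $\Tcal$ has a generating family of cardinal finite objects if and only if the following three conditions hold:
\begin{enumerate}
\item[(i)] $\Tcal$ is locally decidable;
\item[(ii)] $\Tcal$ is separated;
\item[(iii)] each subterminal object of $\Tcal$ is a union of complemented subterminal objects.
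\end{enumerate}}

Suppose that $\Tcal$ has such a family. Condition (i) holds because its members are decidable. Each subterminal object is the union of the supports of the generators that map to it, and these supports are complemented because a finite set is empty or inhabited. This gives (iii). Condition (ii) is the next proposition, and the converse is proved in \ref{endproof}.

\block\label{necessity}\Prop{A topos $\Tcal$ generated by cardinal finite objects is separated.}

\Dem{Let $\Ccal$ be the full subcategory on a generating family of cardinal finite objects. To lift a morphism $g : \Ecal \to \Tcal \times \Tcal$ along $\Delta$ is to give an isomorphism $pg \simeq qg$. By \ref{diaconescu}, this is a family of bijections $g^*p^*c \to g^*q^*c$, natural in $c \in \Ccal$.

Describe these bijections by their graphs. We find that $\Delta$, as a topos over $\Tcal \times \Tcal$, classifies the following propositional theory, internal to $\Tcal \times \Tcal$. There is a symbol $[c,a,b]$ for each $c \in \Ccal$, $a \in p^*c$ and $b \in q^*c$, and the axioms are:
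\begin{align*}
\top &\vdash \textstyle\bigvee_{b \in q^*c} [c,a,b] && \text{for } a \in p^*c,\\
\top &\vdash \textstyle\bigvee_{a \in p^*c} [c,a,b] && \text{for } b \in q^*c,\\
{[c,a,b]} \wedge [c,a,b'] &\vdash \bot && \text{for } b \neq b',\\
{[c,a,b]} \wedge [c,a',b] &\vdash \bot && \text{for } a \neq a',\\
{[c,a,b]} &\vdash [d,(p^*u)(a),(q^*u)(b)] && \text{for } u : c \to d \text{ in } \Ccal.
\end{align*}
The third and fourth lines express that the graphs are single valued and injective, because $p^*c$ and $q^*c$ are decidable. The joins in the first two lines are finite, because $p^*c$ and $q^*c$ are finite. Hence the frame $\Delta_*\Omega$, which these axioms present, is compact by lemma \ref{finitary} applied in $\Tcal \times \Tcal$.}

\section{Proof of internal finiteness}
\label{sec_core}

\blockn In this section $\Tcal$ is a separated topos and $X$ is an object of $\Tcal$. Conditions (i) and (iii) play no role. We first need a way to refer to the actual subobjects of $X$ from within the internal logic.

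\block\label{global}\Def{Let $\Gcal(X)$ be the subobject of the power object $\Pcal(X)$ obtained as the union, over $U \in \Sub(X)$, of the points $1 \to \Pcal(X)$ naming $U$. Internally, the elements of $\Gcal(X)$ are called the global subsets of $X$.}

For example, in the topos of actions of a discrete group, $\Pcal(X)$ consists of all the subsets of $X$ and $\Gcal(X)$ consists of the stable ones.

Each $U \in \Sub(X)$ is internally a global subset. Moreover, \emph{to prove that an internal formula $\varphi(U)$ holds for all global subsets $U$, it is enough to prove it for each $U \in \Sub(X)$}. Indeed, the subobject of $\Pcal(X)$ defined by $\varphi$ then contains all the points above, so it contains their union.

\block\label{insertion}\Lem{The following holds internally in $\Tcal$. For every global subset $U$ of $X$ and every $x \in U$, there are a global subset $V$ and a finite subset $F$ of $X$ such that
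\[ x \in V \subset F \subset U. \]}

\Dem{By \ref{global} we may assume that $U \in \Sub(X)$. Since $p\Delta$ and $q\Delta$ are the identity, we have $\Delta^*(A \boxtimes B) = A \times B$ for all objects $A$ and $B$ of $\Tcal$. So by \ref{proper} the equality relation of $U$, a subobject of $U \times U$, corresponds to a map
\[ e : p^*U \times q^*U \longrightarrow \Delta_*\Omega. \]
For $n \in \mathbb{N}$, define in $\Tcal \times \Tcal$ and in $\Tcal$ respectively:
\begin{align*}
W_n &= \{ (x,y) \in U \boxtimes U^n \mid e(x,y_1) \vee \dots \vee e(x,y_n) = \top \},\\
M_n &= \{ (x,y) \in U \times U^n \mid x = y_1 \text{ or } \dots \text{ or } x = y_n \}.
\end{align*}
The map $(x,y) \mapsto e(x,y_1) \vee \dots \vee e(x,y_n)$ corresponds to $M_n$, and its restriction to $W_n$ is $\top$. By naturality of the correspondence, $\Delta^*W_n \subset M_n$.

The equality relation of $U$ projects onto $U$. By \ref{proper}, this means that internally in $\Tcal \times \Tcal$,
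\[ \forall x \in p^*U, \quad \bigvee_{y \in q^*U} e(x,y) = \top. \]
As $\Delta_*\Omega$ is compact, for each $x$ a finite list of terms already has join $\top$. In other words, the projections $W_n \to p^*U$ are jointly epimorphic. By lemma \ref{rectangles}, so are the projections $V \boxtimes B \to p^*U$, indexed by the triples $(n,V,B)$ with $V \subset U$, $B \subset U^n$ and $V \boxtimes B \subset W_n$. Applying $\Delta^*$, we get a jointly epimorphic family of projections
\[ V \times B \longrightarrow U, \qquad \text{with } V \in \Sub(U) \text{ and } V \times B \subset M_n. \]

It is therefore enough to prove the conclusion, internally, for the first coordinate $x$ of an element $(x,y)$ of one of these $V \times B$. Put $F = \{y_1,\dots,y_n\} \subset U$. The subset $V$ is global and contains $x$. Every $v \in V$ satisfies $(v,y) \in M_n$, that is, $v \in F$.}

\block\label{core}\Prop{If $X$ is decidable then, internally in $\Tcal$, every element of $X$ belongs to a subset that is both global and finite.}

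\Dem{We work internally and fix $x \in X$. Lemma \ref{insertion} with $U = X$ gives a global $V$ and a finite $F \subset X$ such that $x \in V \subset F$. We show by induction on $n$ that if such a pair $(V,F)$ exists with $|F| \leqslant n$, then $x$ belongs to a finite global subset.

For $n=0$ there is no such pair, since $x \in F$. For $n>0$, lemma \ref{insertion} applied to $V$ gives a global $V'$ and a finite $F'$ with
\[ x \in V' \subset F' \subset V \subset F. \]
By \ref{finite}, either $F' = F$ or $|F'| < |F|$. In the first case $V = F$, so $V$ is finite. In the second case the induction hypothesis applies to $(V',F')$.}

\section{Proof of the main theorem}
\label{sec_end}

\blockn Proposition \ref{core} provides subobjects that are finite over some subterminal object. Condition (iii) lets us cut them into pieces that are finite everywhere.

\block\label{endproof}Assume that $\Tcal$ satisfies (i), (ii) and (iii). Let $X$ be a decidable object, and let $X' \subset X$ be the union of its cardinal finite subobjects. We claim that $X' = X$.

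Let $V \in \Sub(X)$, and let $P \subset 1$ be the truth value of ``$V$ is finite''. Consider a complemented subterminal object $Q$ contained in $P$. Internally, either $Q$ holds, and $V \times Q = V$ is finite, or $Q$ fails, and $V \times Q$ is empty. So $V \times Q$ is a finite subobject of the decidable object $X$. It is therefore cardinal finite, and contained in $X'$. By (iii) these $Q$ cover $P$, hence $V \times P \subset X'$. This says that the internal formula
\[ V \text{ is finite} \ \Rightarrow\ V \subset X' \]
holds for each $V \in \Sub(X)$. By \ref{global} it holds for all global subsets $V$, and proposition \ref{core} gives $X' = X$.

Now let $(X_i)_{i \in I}$ be a generating family of decidable objects, given by (i). The pairs $(i,A)$, with $i \in I$ and $A$ a cardinal finite subobject of $X_i$, form a set. By the claim these objects $A$ cover each $X_i$, so they generate $\Tcal$. This completes the proof of theorem \ref{MainTh}. $\square$

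\block Two related results of Henry follow at once. In a hyperconnected topos each subterminal object is a union of copies of $1$, indexed by a subset of the singleton, so (iii) is automatic. The theorem for hyperconnected toposes, \cite[4.6]{Henry}, is thus a special case of theorem \ref{MainTh}, and is no longer a step in its proof.

If one assumes only (i) and (ii), proposition \ref{core} still covers each decidable object $X$ by the subobjects $V \times P_{V,n}$, where $V \in \Sub(X)$ and $P_{V,n}$ is the truth value of ``$V$ is cardinal finite with $n$ elements''. Hence a separated locally decidable topos is generated by objects that are cardinal finite, of constant cardinal, over their support. This statement is derived from the hyperconnected case in section 3 of \cite{HenryConv}.

\end{document}
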